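\documentclass[reprint,aps,prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Grad}{\mathcal{D}}
\newcommand{\Zw}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The worm decoder mixes rapidly on average, at every error rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the worm algorithm for decoding matchable quantum codes has mean relaxation time at most $16\Delta n^4$, on every decoding graph with $n$ vertices and maximum degree $\Delta$, and for all error rates. This confirms a prediction of Tobias, Breuckmann and Placke, and extends it beyond the decodable phase. No moment above the first admits a polynomial bound. As a corollary, for bounded degree and fixed error rate, $O(n^5\epsilon^{-4})$ local updates suffice to decode within $\epsilon$ of the optimal success probability.
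\end{abstract}
\maketitle

Optimal decoding of a quantum code is a problem in the statistical mechanics of disordered systems. The measured syndrome plays the role of quenched disorder, and the decoder must find the logical class that has the largest partition function~\cite{DKLP}.

For \emph{matchable} codes, each elementary fault is an edge of a graph and triggers the checks at its two ends. Surface codes under bit-flip noise are of this type, on any surface, with or without measurement errors. When the graph is planar, the partition functions can be evaluated exactly~\cite{BSV}. Repeated faulty measurements destroy planarity, and the usual substitute, minimum-weight matching, is not optimal because it ignores the entropy of each class.

Tobias, Breuckmann and Placke~\cite{TBP} recently proposed to sample the posterior distribution of the error with the Prokof'ev--Svistunov worm algorithm~\cite{PS}. For the trivial syndrome this is the worm algorithm for the Ising ferromagnet, whose rapid mixing was proved by Collevecchio, Garoni, Hyndman and Tokarev~\cite{CGHT}. A nontrivial syndrome introduces frustration, and the ends of the worm can then be trapped for exponentially long times. In~\cite{TBP} the mixing time is bounded in terms of a \emph{defect susceptibility}, and it is argued, non-rigorously, that the algorithm is efficient for typical errors throughout the decodable phase. To our knowledge this prediction has remained unproved.

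A different route to the posterior is provided by the recent approximation scheme for perfect matchings in general graphs~\cite{OpenAI,LM}. Through the standard reduction from $T$-joins to matchings, it gives a polynomial-time sampler for every syndrome. That sampler uses many coupled replicas and nonlocal moves, and the polynomial has very high degree: the basic variance inequality of~\cite{LM} carries a factor $(10n)^{80}$. It gives no bound for the worm.

Here we prove the prediction of~\cite{TBP} in a stronger form. We bound the \emph{mean} relaxation time, on every graph, by a quantity that does not depend on the error rates. The result therefore holds below, at and above the threshold. We also show that the first moment is the highest one for which such a bound is possible, and we deduce a performance guarantee for the decoder.

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, $m$ edges and maximum degree $\Delta$. Parallel edges are allowed, but loops are not. If the code has boundaries, they are represented by one additional vertex. The error $X\subseteq E$ contains each edge $e$ independently with probability $p_e\in(0,1)$. The syndrome is $S=\partial X$, where $\partial A$ is the set of vertices of odd degree in $(V,A)$. Put
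\[
x_e=\frac{p_e}{1-p_e},\quad w(A)=\prod_{e\in A}x_e,\quad Z(T)=\sum_{\partial A=T}w(A).
\]
Since $G$ is connected, $Z(T)>0$ for every $T\subseteq V$ of even size. The posterior law of $X$ given $S$ is $\mu(A)=w(A)/Z(S)$ on $\{A:\partial A=S\}$.

Fix $S$. The \emph{defects} of $A\subseteq E$ are the vertices of $\partial A\sd S$, where $\sd$ is symmetric difference. Call $A$ \emph{closed} if it has no defects, and \emph{open} if it has exactly two. For vertices $a,b$, not necessarily distinct, let $\C_{ab}$ be the set of $A$ with defect set $\{a\}\sd\{b\}$, and write
\[
Z=Z(S),\qquad Z_{ab}=Z(S\sd\{a\}\sd\{b\}).
\]
Define $Z_{abcd}$ in the same way. We shall use the ratios $g_{ab}=Z_{ab}/Z$ and the susceptibilities
\begin{equation}
\chi_2=\sum_{a,b\in V}\frac{Z_{ab}}{Z},\qquad
\chi_4=\sum_{a,b,c,d\in V}\frac{Z_{abcd}}{Z}.
\label{chi}
\end{equation}
The terms with $c=d$ show that $\chi_4\ge n\chi_2$.

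The worm moves on the set $\W$ of closed and open states. We use the lazy version of~\cite{CGHT}, with defects measured relative to $S$. Below, $d(u)$ is the degree of $u$.

\begin{algorithm}[one step from $A$]\label{alg}
If $A$ is closed, pick $u\in V$ uniformly; if it is open, let $u$ be one of its two defects, picked uniformly. Pick uniformly an edge $e=uv$ at $u$. Move to $A\sd e$ with probability
\[
\tfrac12\min\{1,\kappa\,w(A\sd e)/w(A)\},
\]
where $\kappa=d(u)/d(v)$ if $A$ and $A\sd e$ are both open, and $\kappa=1$ otherwise. If the move is rejected, stay at $A$.
\end{algorithm}

The transition matrix $P$ is reversible for the law $\pi$ that gives mass $nw(A)/\Zw$ to a closed state and $2w(A)/\Zw$ to an open one, where $\Zw=\chi_2Z$. Conditioning $\pi$ on the closed states gives $\mu$. The relaxation time $\rel$ is the inverse spectral gap of $P$. The mixing time $\mix(\delta)$ is the least $t$ for which the law at time $t$ is within total variation distance $\delta$ of $\pi$, from every initial state. Both are functions of $S$, and hence random variables.

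Our main result is the following. Write
\[
\Lambda=\sum_{e\in E}\log\frac1{\min(p_e,1-p_e)}.
\]

\begin{theorem}\label{main}
For every connected graph $G$, all error rates $p_e\in(0,1)$ and every $\delta\in(0,1)$,
\begin{align*}
\EE\,\rel&\le16\,\Delta n^4,\\
\EE\,\mix(\delta)&\le16\,\Delta n^4\bigl(\Lambda+\log(n/\delta)\bigr).
\end{align*}
\end{theorem}

In particular, $\PP(\rel>t)\le16\Delta n^4/t$. Since the first bound is uniform in the rates, it also covers erasures and soft measurement information: one conditions on the side information and uses the conditional rates.

The proof has two ingredients. The first is a bound for each fixed syndrome. It is important that this bound is \emph{linear} in a single susceptibility, since we shall only be able to control first moments.

\begin{lemma}\label{det}
For every syndrome, $\rel\le16\Delta\chi_4$.
\end{lemma}

We compare two configurations through their symmetric difference, and encode each intermediate state by a complementary one. This device is due to Jerrum and Sinclair~\cite{JS}, and was applied to the worm in~\cite{CGHT}. We combine it with tensorization of variance over cycles, as used for perfect matchings in~\cite{OpenAI,LM}.

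\begin{proof}
Call $\{A,A'\}\subseteq\W$ a \emph{transition} if $A'=A\sd e$ for some edge $e=uv$. If one of the two states is closed, then
\[
\pi(A)P(A,A')=\frac{\min\{w(A),w(A')\}}{2\Zw}\Bigl(\frac1{d(u)}+\frac1{d(v)}\Bigr).
\]
If both are open, exactly one end of $e$, say $u$, is a defect of $A$, and
\[
\pi(A)P(A,A')=\frac1{2\Zw}\min\Bigl\{\frac{w(A)}{d(u)},\frac{w(A')}{d(v)}\Bigr\}.
\]
These formulas confirm reversibility. They also show that the Dirichlet form $\Dir$ of $P$ satisfies
\begin{equation}
\Dir(f)\ge\frac{\Grad(f)}{2\Delta\Zw},
\label{dirichlet}
\end{equation}
where
\[
\Grad(f)=\sum_{\{A,A'\}}\min\{w(A),w(A')\}\,\bigl(f(A)-f(A')\bigr)^2
\]
and the sum is over transitions. In each transition we designate a state of smaller weight, breaking ties arbitrarily, and call it the \emph{light} state.

Choose $(a,b,I)$ with $I\in\C_{ab}$, with probability $w(I)/\Zw$. Then $I$ has law $\pi$. Independently, choose $F$ with law $\mu$. In this proof $\mathbf{E}$ denotes expectation over these choices, with $S$ fixed.

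The set $D=I\sd F$ has $\partial D=\{a\}\sd\{b\}$. It is therefore the edge-disjoint union of a simple path $\gamma$ from $a$ to $b$, empty if $a=b$, and cycles $c_1,\dots,c_k$. Fix such a decomposition, together with an orientation of each cycle, by a rule that depends only on $(a,b,D)$. By the independence of $I$ and $F$,
\begin{equation}
\Var_\pi f\le\mathbf{E}\bigl(f(I)-f(F)\bigr)^2\le2R_1+2R_2,
\label{split}
\end{equation}
where
\begin{align*}
R_1&=\mathbf{E}\bigl(f(I)-f(I\sd\gamma)\bigr)^2,\\
R_2&=\mathbf{E}\bigl(f(I\sd\gamma)-f(F)\bigr)^2.
\end{align*}
If $A$ agrees with $I$ outside $D$, and $B=A\sd D$, then each edge of $D$ lies in exactly one of $A$ and $B$. Hence
\begin{equation}
w(A)\,w(B)=w(I)\,w(F).
\label{swap}
\end{equation}

To bound $R_1$, flip the edges of $\gamma$ in order, starting at $a$. This leads from $I$ to $I\sd\gamma$ in fewer than $n$ transitions. By Cauchy--Schwarz, $R_1$ is at most $n$ times the expected sum of the squared increments of $f$.

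Fix a transition, with light state $A$ and flipped edge $e$. If it is used, then $A=I\sd\gamma[a,h]$ for an end $h$ of $e$, where $\gamma[a,h]$ is the part of $\gamma$ from $a$ to $h$. Thus $A\in\C_{hb}$ and $B=A\sd D\in\C_{ah}$. There are two choices for $h$, and $A$ and $h$ determine $b$. Given also $a$ and $B$, we recover $D=A\sd B$, then $\gamma$, and then $I$ and $F$. By~\eqref{swap}, the probability that the transition is used is at most
\[
\frac{2w(A)}{\Zw Z}\max_h\sum_aZ_{ah}\le\frac{2w(A)\chi_2}{\Zw}.
\]
Therefore
\begin{equation}
R_1\le\frac{2n\chi_2}{\Zw}\Grad(f)\le\frac{2\chi_4}{\Zw}\Grad(f).
\label{R1}
\end{equation}

To bound $R_2$, note that $(I,F)\mapsto(I\sd c_i,F\sd c_i)$ preserves $a$, $b$, $D$ and, by~\eqref{swap}, probability. The orbits of these $k$ commuting involutions are cubes $\{\pm1\}^k$, and the conditional law on each is uniform. Flipping all $k$ cycles takes $F$ to $I\sd\gamma$.

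For any function $\varphi$ on the cube, Fourier expansion gives
\begin{align*}
\mathbf{E}\bigl(\varphi(\sigma)-\varphi(-\sigma)\bigr)^2
&=4\sum_{|J|\text{ odd}}\hat\varphi(J)^2
\le4\sum_J|J|\,\hat\varphi(J)^2\\
&=\sum_i\mathbf{E}\bigl(\varphi(\sigma)-\varphi(\sigma^i)\bigr)^2,
\end{align*}
where $\sigma^i$ is $\sigma$ with coordinate $i$ reversed. It follows that
\begin{equation}
R_2\le\mathbf{E}\sum_{i=1}^k\bigl(f(F)-f(F\sd c_i)\bigr)^2.
\label{cube}
\end{equation}

For each vertex $s$ of $c_i$, the worm can pass from $F$ to $F\sd c_i$ by opening at $s$ and following the orientation of $c_i$. Cauchy--Schwarz along this route costs a factor $|c_i|$. Averaging over the $|c_i|$ choices of $s$ cancels that factor. So the $i$th term of~\eqref{cube} is at most the sum of the squared increments of $f$ over all these routes.

Again fix a transition, with light state $A$ and flipped edge $e$. If it lies on one of the routes, then $A\in\C_{sh}$, where the current position $h$ is an end of $e$. The set $B=A\sd D$ has defect set $\{a\}\sd\{b\}\sd\{s\}\sd\{h\}$. There are two choices for $h$, and $A$ and $h$ determine $s$. Given also $a$, $b$ and $B$, we recover $D$ and the oriented cycle containing $e$. The edge $e$ has already been flipped exactly when $h$ is its terminal vertex, so we know which arc has been flipped, even if $s=h$. This determines $F$ and $I$.

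By~\eqref{swap}, the expected number of routes through the transition is at most
\[
\frac{2w(A)}{\Zw Z}\max_{s,h}\sum_{a,b}Z_{absh}\le\frac{2w(A)\chi_4}{\Zw}.
\]
Hence $R_2\le2\chi_4\Grad(f)/\Zw$. Together with~\eqref{dirichlet}, \eqref{split} and~\eqref{R1}, this gives $\Var_\pi f\le16\Delta\chi_4\,\Dir(f)$ for all $f$.
\end{proof}

The second ingredient is that the decoder works on the Nishimori line~\cite{Nishimori}: the probability of a syndrome is proportional to its own partition function,
\[
\PP(S=T)=Z(T)\prod_e(1-p_e).
\]
For $W\subseteq V$ of even size, the map $T\mapsto T\sd W$ permutes the even subsets of $V$. Therefore
\begin{equation}
\EE\,\frac{Z(S\sd W)}{Z(S)}=\sum_{|T|\text{ even}}\PP(S=T\sd W)=1.
\label{nishimori}
\end{equation}
Identities of this kind for disorder correlations of the planar random-bond Ising model were found by Merz and Chalker~\cite{MC}. The mean is $1$ at every separation and every error rate, even when the typical ratio is exponentially small.

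\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{chi} and~\eqref{nishimori},
\begin{equation}
\EE\chi_2=n^2,\qquad\EE\chi_4=n^4.
\label{means}
\end{equation}
Lemma~\ref{det} now gives the first bound.

Since $\Zw\le n\prod_e(1+x_e)$, every state satisfies $\pi(A)\ge(2/n)\PP(X=A)$. Thus $\pi_{\min}\ge(2/n)e^{-\Lambda}$. For a lazy reversible chain we have $\rel\ge1$, and the total variation distance at time $t$ is at most $\frac12\pi_{\min}^{-1/2}e^{-t/\rel}$~\cite{LP}. At $t=\lfloor\rel(\Lambda+\log(n/\delta))\rfloor$ this is at most $e\delta/(2\sqrt{2n})<\delta$. So for every syndrome
\begin{equation}
\mix(\delta)\le\rel\bigl(\Lambda+\log(n/\delta)\bigr),
\label{mixrel}
\end{equation}
and the second bound follows.
\end{proof}

The average in Theorem~\ref{main} cannot be replaced by a worst case, or even by a slightly higher moment.

\begin{theorem}\label{sharp}
Fix $p\in(0,1/2)$, and let $p_e=p$ for all $e$. There are arbitrarily large graphs of maximum degree $3$, and times $t=e^{\Omega(n)}$, for which
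\[
\PP(\rel\ge t)\ge\frac{c}{n^2t},
\]
where $c>0$ depends only on $p$. In particular, $\EE\,\rel^{1+\eta}=e^{\Omega(n)}$ on these graphs for every fixed $\eta>0$.
\end{theorem}

\begin{proof}
Let $x=p/(1-p)$, and fix an integer $K>1/(1-2p)$. Take the path $0,1,\dots,N$ with $N=(K+1)\ell$, and join $0$ to a new vertex $z$ by two parallel edges $e_1,e_2$. Constants below depend only on $p$.

The edges of the path are bridges, so every closed state agrees with $X$ on them. For $0\le u\le v\le N$ we thus have $g_{uv}=\prod_{u<i\le v}\xi_i$, where $\xi_i=1/x$ if the $i$th edge is in $X$, and $\xi_i=x$ otherwise.

Let $f(A)$ be the indicator of $e_1\in A$. Flipping both parallel edges preserves the defects, exchanges the two values of $f$, and changes $w$ by a factor in $[x^2,x^{-2}]$. Hence $\Var_\pi f\ge x^2/4$.

A step can change $f$ only if the state is closed or has a defect in $\{z,0\}$. Flipping $e_1$ shows that $Z_{zv}\le Z_{0v}/x$ for all $v$, and that $Z_{0z}\le Z/x$. Consequently
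\[
\Dir(f)\le\frac{C}{\chi_2}\Bigl(n+\sum_{v=0}^Ng_{0v}\Bigr).
\]
Since $\chi_2\ge g_{K\ell,N}$, we obtain
\begin{equation}
\rel\ge\frac{c_1\,g_{K\ell,N}}{n+\sum_{v=0}^Ng_{0v}}.
\label{lower}
\end{equation}

Let $j=(1-p)\ell+O(1)$ be a mode of the binomial law with parameters $\ell$ and $1-p$. If exactly $j$ of the last $\ell$ edges are in $X$, then $g_{K\ell,N}=R:=x^{\ell-2j}=e^{\Omega(\ell)}$. This event has probability
\[
\binom\ell jp^j(1-p)^{\ell-j}
=\frac1R\binom\ell j(1-p)^jp^{\ell-j}\ge\frac1{(\ell+1)R}.
\]

The first $K\ell$ edges are independent of that event. By~\eqref{nishimori} and Markov's inequality, $\sum_{v=0}^{K\ell}g_{0v}\le4n$ with probability at least $3/4$. By the law of large numbers and the choice of $K$, we have $g_{0,K\ell}\le x^\ell$ with probability at least $3/4$ for large $\ell$. The latter implies $g_{0v}\le1$ for all $v>K\ell$. With probability at least $1/(2(\ell+1)R)$ all three events occur, and then~\eqref{lower} gives $\rel\ge c_1R/(6n)$. Take $t=c_1R/(6n)$.
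\end{proof}

We now turn to decoding. Each closed state belongs to a logical class, which we assume can be computed efficiently. Let $q_j$ be the $\mu$-probability of class $j$. No decoder can succeed with probability greater than $P_*=\EE\max_jq_j$. The number of classes may be exponential, as it is for hyperbolic codes of constant rate.

\begin{algorithm}[decoder with accuracy $\epsilon\in(0,1)$]\label{dec}
Put $\tau=64\Delta n^4/\epsilon$. Start from any closed state, for instance the one supported on a fixed spanning tree. Run Alg.~\ref{alg} for $\lceil\tau(\Lambda+\log(4n/\epsilon))\rceil$ steps. Run it for $M=\lceil512\,n\tau/\epsilon^3\rceil$ further steps, and output a class seen most often among the closed states in this second run.
\end{algorithm}

\begin{corollary}\label{decode}
Algorithm~\ref{dec} makes $O(\Delta n^4\Lambda\epsilon^{-4})$ steps, and returns the class of $X$ with probability at least $P_*-\epsilon$.
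\end{corollary}

\begin{proof}
The step count follows from $\Lambda\ge(n-1)\log2$. By Theorem~\ref{main} and~\eqref{means}, with probability at least $1-\epsilon/2$ the syndrome satisfies both $\rel\le\tau$ and $\chi_2\le4n^2/\epsilon$. Fix such a syndrome. The closed states then have stationary mass $\alpha=n/\chi_2\ge\epsilon/(4n)$. By~\eqref{mixrel}, at a cost of $\epsilon/4$ we may assume that the second run is stationary.

Let $N_j$ be the fraction of its $M$ states that are closed and of class $j$. Then $N_j$ has mean $\alpha q_j$. Expanding the autocovariances in eigenfunctions of $P$ gives $\Var N_j\le2\rel\,\alpha q_j/M$. Summing over $j$, we find that the mean of $\max_j|N_j/\alpha-q_j|$ is at most
\[
\Bigl(\frac{2\tau}{\alpha M}\Bigr)^{1/2}\le\frac\epsilon8.
\]
The output $\hat\jmath$ maximizes $N_j$, so the mean of $\max_jq_j-q_{\hat\jmath}$ is at most $\epsilon/4$. Given $S$, the output is independent of $X$, and is correct with probability $q_{\hat\jmath}$. The three losses add up to $\epsilon$.
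\end{proof}

On lattices at low noise, the exponent in Theorem~\ref{main} can be nearly halved.

\begin{corollary}\label{torus}
Let $G$ be the torus $\ZZ_L^d$ with $L\ge3$, and let $p_e=p$ satisfy $2(2d-1)\sqrt{p(1-p)}<1$. For every $s\in(1/2,1)$ there is a constant $C=C(d,p,s)$ such that, with probability at least $1-\delta$,
\[
\rel\le C(n/\delta)^{2/s}.
\]
\end{corollary}

\begin{proof}
We first check the switching inequality
\begin{equation}
Z_{abuv}Z\le Z_{ab}Z_{uv}+Z_{au}Z_{bv}+Z_{av}Z_{bu}.
\label{switch}
\end{equation}
It is trivial if $a\in\{b,u,v\}$. Otherwise take a pair of configurations counted on the left. Their symmetric difference contains a path from $a$ to one of $b,u,v$; choose one by a rule that depends only on that difference. Flipping the path in both configurations is injective, preserves the product of the weights, and gives a pair counted on the right. Summing~\eqref{switch} yields $\chi_4\le3\chi_2^2$, and so $\rel\le48\Delta\chi_2^2$ by Lemma~\ref{det}.

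Next we use a Peierls estimate, as in~\cite{DKLP}. Let $u\ne v$. For each $B\in\C_{uv}$, the set $B\sd X$ contains a simple path $\gamma$ from $u$ to $v$. Then $B\sd\gamma$ is closed, and
\[
w(B)=w(B\sd\gamma)\,\frac{w(X\sd\gamma)}{w(X)}.
\]
Hence $g_{uv}\le\sum_\gamma w(X\sd\gamma)/w(X)$, where the sum is over all such paths in $G$. Taking square roots term by term,
\[
\EE\sqrt{g_{uv}}\le\sum_\gamma\bigl(2\sqrt{p(1-p)}\bigr)^{|\gamma|}.
\]
By the hypothesis on $p$, this decays exponentially in the distance from $u$ to $v$.

H\"older's inequality and~\eqref{nishimori} give $\EE g_{uv}^s\le(\EE\sqrt{g_{uv}})^{2-2s}$. This is summable over $v$, uniformly in $L$. Therefore $\EE\chi_2^s\le\sum_{u,v}\EE g_{uv}^s=O(n)$, and Markov's inequality completes the proof.
\end{proof}

The restriction on $p$ was used only to obtain exponential decay of $\EE\sqrt{g_{uv}}$. The conclusion holds at any error rate for which that decay is known, uniformly in $L$.

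We close with two comments on the scope of these results. First, the decoder need not know the noise exactly. Suppose that the true error law is $Q$, possibly correlated, while the worm uses the rates $p_e$. Put $\Gamma=\sum_AQ(A)^2/\PP(X=A)$. Cauchy--Schwarz and Theorem~\ref{main} give
\[
Q(\rel>t)\le\bigl(16\,\Gamma\Delta n^4/t\bigr)^{1/2}.
\]
For independent errors with true rates $p'_e$, we have
\[
\log\Gamma\le\sum_e\frac{(p'_e-p_e)^2}{p_e(1-p_e)}.
\]
Mixing therefore remains polynomial with high probability whenever this sum is $O(\log n)$.

Second, the guarantee of Corollary~\ref{decode} is additive. It does not give the exponentially small logical failure rate to relative accuracy. Nor do our arguments cover joint decoding of the correlated $X$ and $Z$ errors produced by depolarizing noise. There a single fault can trigger four checks, and flipping a path in two configurations no longer preserves the product of their weights. Whether a local chain mixes rapidly for typical syndromes in that setting is a natural next question.

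\begin{thebibliography}{99}
\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. \textbf{43}, 4452 (2002).
\bibitem{BSV} S. Bravyi, M. Suchara, and A. Vargo, Phys. Rev. A \textbf{90}, 032326 (2014).
\bibitem{TBP} Z. Tobias, N. P. Breuckmann, and B. Placke, \emph{Optimal decoding with the worm}, arXiv:2603.05428 (2026).
\bibitem{PS} N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 160601 (2001).
\bibitem{CGHT} A. Collevecchio, T. M. Garoni, T. Hyndman, and D. Tokarev, \emph{The worm algorithm for the Ising model is rapidly mixing}, arXiv preprint (2014); J. Stat. Phys. \textbf{164}, 1082 (2016).
\bibitem{OpenAI} OpenAI, \emph{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint, github.com/openai/math (2026).
\bibitem{LM} C. Liu and B. Meng, \emph{A simplified proof of the FPRAS for counting perfect matchings}, arXiv:2610.26803 (2026).
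\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989).
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. \textbf{66}, 1169 (1981).
\bibitem{MC} F. Merz and J. T. Chalker, Phys. Rev. B \textbf{66}, 054413 (2002).
\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed. (American Mathematical Society, Providence, 2017), Chap.~12.
\end{thebibliography}

\end{document}
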